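# Two Discrete Scale Invariances in Supercritical Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of global homophilic percolation show a deterministic cascade of macroscopic jumps above the threshold, with positions that appear to follow one scaling ratio [Schröder, Chen and Nagler, New J. Phys. 18, 013042 (2016)]. Here we derive this cascade rigorously from the link rule, without a scaling assumption. Its exponent $\alpha$ is strictly larger than the mean-field value 1. In a network of $N$ nodes we determine all step positions with $p-p_c\gg N^{-1/(1+2\alpha)}$, and we show that the largest cluster at $p_c$ has size of order $N^{(1+\alpha)/(1+2\alpha)}$. We also prove that the steps do not follow a pure power law. They carry a nonconstant log-periodic amplitude, which reveals a second discrete scale invariance inherited from the microscopic clusters.

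---

Percolation is the emergence of a macroscopic cluster when the link density $p$ of a network passes a threshold $p_c$ [1]. Observables near $p_c$ usually follow power laws. If they are invariant only under the powers of one scale factor, the system has discrete scale invariance (DSI), and the power laws acquire log-periodic amplitudes [2].

Below $p_c$, DSI occurs in cascades of microscopic jumps of the largest cluster [3]. Above $p_c$, rules that let this cluster grow only by a fixed factor produce staircases of macroscopic jumps [4–6]. Schröder, Chen and Nagler [7] found DSI in these staircases and explained it by assuming a power law for the delay between jumps. They calculated the exponent for a modified Erdős–Rényi model, where it equals 1. For global homophilic percolation (GHP), their self-averaging example, simulations gave $p_c\approx0.629$ and an exponent $\alpha\approx1.19$.

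Here we prove that GHP has a deterministic staircase with $\alpha>1$, and we find its finite-size exponents. We also show that the power law assumed in Ref. [7] holds only up to a periodic modulation.

We first define the model and state the result. We then analyze the rate equations at and above their critical time and transfer the analysis to finite networks. Finally, we prove that the modulation is nonconstant. Throughout, $c$ and $C$ are positive constants, $\asymp$ means equality up to bounded factors, and $\langle\cdot\rangle$ is the ensemble average.

*DSI in percolation*.—A network with $N$ nodes and $L$ links has density $p=L/N$. Let $S_1$ be the size of its largest cluster. As in Ref. [7], we number the jumps of $S_1$ backwards, so that their positions satisfy $p_i>p_{i+1}$. If each jump multiplies $S_1$ by $\mu$, the law proposed there is

$$\frac{p_i-p_c}{p_{i+1}-p_c}=\lambda,\qquad \lambda=\mu^{1/\alpha}.\tag{1}$$

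*Global homophilic percolation*.—GHP starts from isolated nodes. Each step links a pair chosen uniformly among the pairs of nodes whose clusters have equal size, including pairs in the same cluster. All sizes are powers of two, so $\mu=2$. At $p_i$ the relative size $S_1/N$ jumps to

$$g_i=2^{\lfloor\log_2N\rfloor-i}/N .$$

We run the process in continuous time $t$ and link each eligible pair at rate $1/N$. Forbidding repeated links would remove only $O(1)$ links on average in bounded time, which affects none of our results.

Let $m_j$ be the limiting fraction of nodes in clusters of size $2^j$, and put $u_j=2^jm_j$. The rate equations, which we justify below, are

$$u_0=\frac1{1+t},\qquad u_j'=2u_{j-1}^2-u_j^2,\quad u_j(0)=0\quad(j\ge1).\tag{2}$$

The flux out of level $j$, the mass above that level, and the macroscopic mass are

$$J_j=2^{-j}u_j^2,\qquad F_j=1-\sum_{k\le j}m_k=\int_0^tJ_j,\qquad G=\lim_{j\to\infty}F_j .$$

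Equation (2) is Smoluchowski's coagulation equation [8] with a diagonal kernel of homogeneity 2. Gelation for diagonal kernels was studied in Refs. [9,10]. Leyvraz conjectured a self-similar approach to gelation with an anomalous exponent [11], and Bonacini, Niethammer and Velázquez constructed the profile for sufficiently large homogeneity [12]. Our subject is the regime after gelation, and we prove everything we need about Eq. (2).

Two macroscopic clusters of equal size merge almost at once, so these clusters store the mass $G$ as a binary counter. Write $Ng=\sum_{k\in\mathbb Z}b_k2^k$ in binary, using the terminating expansion if there is one, and set

$$Q_N(g)=N^{-2}\sum_kb_k4^k,\qquad \bar p(t)=\frac12\int_0^t\Big[\sum_jm_j^2+Q_N(G)\Big].\tag{3}$$

The function $\bar p$ will be the link density at time $t$. Note that $Q_N(g)\le g^2$ and $Q_{2N}=Q_N$.

*DSI with two scaling ratios*.—Our result is the following.

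**Theorem.** There is a time $t_c<\infty$ such that $G=0$ on $[0,t_c]$ and $G$ increases continuously and strictly to 1 afterwards. The ratios $u_j(t_c)/u_{j-1}(t_c)$ decrease to a limit $\kappa\in[7/6,\sqrt2)$. Define

$$\alpha=\frac{\log2}{\log\kappa}-1\in\Big(1,\frac72\Big),\qquad \varrho=\kappa^\alpha=\frac2\kappa,\qquad p_c=\bar p(t_c),\qquad \bar p_i=\bar p\big(G^{-1}(g_i)\big).$$

**(a)** Let $i=i(N)$ be such that $g_i$ stays away from 1 and $g_iN^{\alpha/(1+2\alpha)}\to\infty$. Then

$$\frac{p_i-p_c}{\bar p_i-p_c}\to1\quad\text{in probability}.$$

**(b)** The ratio $S_1(p_c)/N^{(1+\alpha)/(1+2\alpha)}$ and its reciprocal are bounded in probability.

**(c)** There is a continuous positive function $\Pi$ of period 1 such that, uniformly in $N$ as $i\to\infty$,

$$\bar p_i-p_c=g_i^{1/\alpha}\big[\Pi(\log_\varrho g_i)+o(1)\big].\tag{4}$$

**(d)** The function $\Pi$ is not constant.

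Part (a) shows that the staircase is self-averaging. By (b), the exponent in its range of validity is optimal, and the number of supercritical steps is $\frac{\alpha}{1+2\alpha}\log_2N+O(1)$ in probability. Formally setting $\alpha=1$ gives the Erdős–Rényi scales $N^{2/3}$ and $N^{-1/3}$ [13].

The phase $\phi_i=\log_\varrho g_i$ decreases by $1+1/\alpha$ from one index to the next. For fixed $g_0$, Eq. (1) is therefore replaced by

$$\frac{\bar p_i-p_c}{\bar p_{i+1}-p_c}=2^{1/\alpha}\,\frac{\Pi(\phi_i)}{\Pi(\phi_i-1/\alpha)}+o(1).\tag{5}$$

The geometric mean of these ratios tends to $2^{1/\alpha}<2$. If $\alpha$ is rational, they are asymptotically periodic. If $\alpha$ is irrational, they have no limit. Indeed, the phases are then dense modulo 1, so a limit would give $\Pi$ the additional period $1/\alpha$, contradicting (d).

*Analytic description of the cascade*.—Put

$$r_j=\frac{u_j}{u_{j-1}},\qquad \ell_j=\frac{u_j'}{u_j},\qquad q_j=\frac{\ell_j}{u_j}=\frac2{r_j^2}-1,$$

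with $r_0=\infty$. Equation (2) gives

$$r_j'=r_j(\ell_j-\ell_{j-1})=u_{j-1}B(r_j,r_{j-1}),\qquad B(y,x)=2+y-y^2-\frac{2y}{x^2}.\tag{6}$$

**Lemma 1.** For $j\ge1$ and $t>0$ we have $r_j'>0$, $\ell_j>\ell_{j-1}$ and $r_j<2$. As long as $r_j<\sqrt2$, the function $u_j$ is increasing and log-concave, and

$$B(r_j,r_{j-1})>\tfrac14(2-r_j^2)^2.\tag{7}$$

*Proof.* Near $t=0$, $u_j$ is a positive multiple of $t^{2^j-1}(1+O(t))$. Thus $r_j'>0$ and $\ell_j'<0$ initially. We have $r_1'=u_0(2-r_1)(1+r_1)>0$ at all times. For $j\ge2$, the time derivative of $B(r_j,r_{j-1})$ at a first zero would be $\partial_xB\cdot r_{j-1}'$. This is positive by induction, which is impossible. Hence $B>0$, which gives the first three claims.

With $W=u_j+\ell_j=2u_{j-1}^2/u_j$ we have

$$W'=W(2\ell_{j-1}-\ell_j),\qquad \ell_j'=W'-u_j\ell_j=\ell_j^2-2W(\ell_j-\ell_{j-1}).$$

Suppose $\ell_j'$ first vanishes at a time with $\ell_j>0$. There $W'>0$, so $\ell_{j-1}>0$. This is impossible for $j=1$. For $j\ge2$ it gives $\ell_{j-1}'<0$ by induction, and then

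$$\ell_j''=-2W'(\ell_j-\ell_{j-1})+2W\ell_{j-1}'<0,$$

again a contradiction. Equation (7) is the inequality $\ell_j'<0$ written with Eq. (6). ∎

By Lemma 1, $r_{j+1}=f_j(r_j)$ for an increasing function $f_j$ on the range of $r_j$, with $f_j(0)=0$. The next lemma and Lemma 4 adapt the classical phase-plane and intersection comparisons for travelling fronts [14].

**Lemma 2.** We have $f_{j+1}\ge f_j$ wherever both are defined. If $r_{j+1}(t)\ge r_j(t)$, then $r_k(t)$ is nondecreasing in $k\ge j$.

*Proof.* With $f_0^{-1}=\infty$, Eq. (6) gives

$$f_j'(x)=\frac{xB(f_j(x),x)}{B(x,f_{j-1}^{-1}(x))}.$$

Assume $f_j^{-1}\le f_{j-1}^{-1}$, which holds for $j=1$. Since $B$ increases in its second argument, $D=f_{j+1}-f_j$ satisfies

$$D'\ge-\frac{x\,(f_j+f_{j+1}+2/x^2-1)}{B(x,f_j^{-1}(x))}\,D .$$

The fraction is positive for small $x$. A negative value of $D$ would therefore keep $D$ away from zero as $x\downarrow0$, whereas $D(0)=0$. So $D\ge0$, which continues the induction. Finally, $r_{j+1}\ge r_j$ implies $r_{j+2}=f_{j+1}(r_{j+1})\ge f_{j+1}(r_j)\ge f_j(r_j)=r_{j+1}$. ∎

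*Critical point and exponent*.—We locate $t_c$ through the times $t_j$ at which $r_j=7/6$.

**Lemma 3.** The times $t_j$ increase to a finite limit $t_c$, and $u_j(t)\to0$ for $t<t_c$. The ratios $r_j(t_c)$ decrease to a limit $\kappa\in[7/6,\sqrt2)$. With $a_j=u_j(t_c)$ we have $t_c-t_j\le C/a_j$.

*Proof.* Let $x=r_j\le7/6$ and $y=r_{j+1}$. Since $\ell_{j+1}>\ell_j>0$, Eq. (7) applies at level $j+1$ and gives

$$2/x^2<1+1/y-y^3/4.$$

The right side decreases in $y$. At $y=x$ it is smaller than the left side by $(2-x^2)(4-2x-x^3)/(4x^2)>0$. Hence $y<x$, and the same inequality gives $y\le2x^2$. By compactness there is a $\vartheta<1$, independent of $j$, such that

$$r_j\le7/6\quad\Longrightarrow\quad r_{j+1}\le\min(\vartheta r_j,\,2r_j^2).\tag{8}$$

By Eq. (7), $r_j'\ge u_{j-1}/10$ while $r_j\le7/6$. As $u_{j-1}/u_0$ is nondecreasing and $\int^\infty u_0=\infty$, each $t_j$ exists. Equation (8) gives $t_j<t_{j+1}$.

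On $[t_k,t_{k+1}]$ we have $\int u_k\le12$ and $u_j\le(6/7)^{k-j}u_k$ for $j\le k$. Summing over $k\ge j$ gives

$$\int_{t_j}^{t_c}u_j\le84.\tag{9}$$

Since $u_0\le u_1$ after $t_1$, this forces $t_c<\infty$. On $[t_j,t_c]$ we also have $\ell_j\le u_j$, so $u_j\ge e^{-84}a_j$ there. Equation (9) then gives $t_c-t_j\le C/a_j$.

For $t<t_c$, Eq. (8) gives $r_j(t)\to0$ and $u_j(t)\to0$. By Lemma 2, $r_j(t)$ must decrease in $j$. By continuity, $r_j(t_c)$ is nonincreasing, with a limit $\kappa\ge7/6$.

Put $B_j=B(r_j(t_c),r_{j-1}(t_c))$ and $\delta(t)=r_j(t_c)-r_j(t)$. On $[t_j,t_c]$, Eq. (6) gives $-\delta'\le u_j(B_j+C\delta)$. Gronwall's inequality and Eq. (9) yield $r_j(t_c)-7/6\le CB_j$. In the limit,

$$\kappa-\tfrac76\le C\,B(\kappa,\kappa)=C\,(\kappa-1)(2-\kappa^2)/\kappa .$$

This excludes $\kappa\ge\sqrt2$. ∎

The strict inequality $\kappa<\sqrt2$ is the statement $\alpha>1$. We next rule out slowly varying corrections.

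**Lemma 4.** The sequence $a_j/\kappa^j$ converges to a limit $A\in(0,\infty)$.

*Proof.* The sequence is nondecreasing, so it suffices to bound it. For a constant $R$ and large $k$, define

$$v_j(t)=\frac R{a_k}\,u_{k+j}\Big(t_c+\frac R{a_k}(t-t_c)\Big).$$

These functions satisfy $v_j'=2v_{j-1}^2-v_j^2$. They are increasing and log-concave on $[0,t_c]$. Put $t'=t_c/3$ and $t''=2t_c/3$. We claim that for some $R$ and all large $k$,

$$v_j(t'')<u_j(t')\qquad\text{for all }j\ge0.\tag{10}$$

Since $q_k(t_c)\to2/\kappa^2-1>0$, log-concavity gives $v_0(t'')\le Re^{-cR}$. This settles $j=0$ for large $R$.

Let $\tilde r_j=v_j(t'')/v_{j-1}(t'')$. Lemma 3 and $r_j<2$ give $t_c-t_{k-n}\le C2^n/a_k$. So if $Rt_c/3\ge C2^n$, Eq. (8) gives $\tilde r_1\le\frac76\vartheta^n$ and $\tilde r_{j+1}\le2\tilde r_j^2$.

In the other direction, $f_1(x)/x^2\to1/3$ as $x\to0$. Lemma 2 therefore gives $r_{j+1}(t')\ge f_1(r_j(t'))\ge b\,r_j(t')^2$ for some $b\in(0,2]$. Choose $R$ so large that $2\tilde r_1\le b\,r_1(t')$. By induction $2\tilde r_j\le b\,r_j(t')$ for all $j$, which proves Eq. (10).

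On $[t',t_c]$, each $D_j=u_j-v_j$ is positive on an initial interval and nonpositive on the rest. This holds for $D_0$, which decreases. It passes from $j-1$ to $j$ because $D_j(t')>0$ and the derivative of $D_j\exp\int(u_j+v_j)$ has the sign of $D_{j-1}$.

Suppose $D_j(t_c)>0$ for some $j$. Then $D_j>0$ on the whole interval, so $u_j(t)>v_j(t+\eta)$ on $[t',t_c-\eta]$ for some small $\eta>0$. By Eq. (10) and comparison in Eq. (2), the same holds at every level $n>j$. Thus $u_n(t_c-\eta)\ge v_n(t_c)\to\infty$, contradicting Lemma 3.

Hence $a_j\le v_j(t_c)=Ra_{k+j}/a_k$. Letting $k\to\infty$ gives $a_j\le R\kappa^j$. ∎

*DSI of the supercritical mass*.—Equation (2) gives $\max u_j\le\sqrt2\max u_{j-1}$ on every interval $[0,T]$. In particular, $u_j\le2^{j/2}$ and $J_j\le1$. For large $n$, the function $u_n$ increases up to $t_c$, and afterwards $\ell_n\le\ell_n(t_c)\le a_n$. Hence, for each $X>0$ and all $n,j\ge0$,

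$$u_{n+j}(t)\le C_X\,\kappa^n2^{j/2}\qquad\text{for }t\le t_c+X\kappa^{-n}.\tag{11}$$

**Lemma 5.** The function $G$ has the properties stated in the theorem. As $\tau\downarrow0$, we have $G(t_c+\tau)/\Gamma(\tau)\to1$, where $\Gamma$ is continuous and strictly increasing and satisfies $\Gamma(\kappa\tau)=\varrho\,\Gamma(\tau)$.

*Proof.* Since $J_j\le1$, $G$ is Lipschitz. It vanishes up to $t_c$ by Lemma 3 and dominated convergence. It tends to 1 because $m_j\le\min(u_0,2^{-j/2})$.

Let $t=t_c+\tau$. We have $J_{j-1}/J_j=1+q_j$. If $q_j(t)>0$, log-concavity gives

$$q_j(t)\le\frac{\log(u_j(t)/a_j)}{\tau a_j}.\tag{12}$$

This bound is summable in $j$, so $\liminf_jJ_j(t)>0$. By Fatou's lemma, $G$ is strictly increasing.

For one large $j$, $\ell_j$ is positive near $t_c$, and so are all later $\ell_k$. Near $t_c$ the fluxes therefore eventually decrease in $j$ to a limit $J$, with $G=\int J$. Put $\tau=\kappa^{-n}x$ with $x\in[1,\kappa]$ and $n$ large. Equations (11) and (12) give

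$$0<q_{n+j}(t_c+\kappa^{-n}x)\le C(1+j)\kappa^{-j}\qquad(j\ge0).\tag{13}$$

Thus $J_{n+j}/J\to1$ as $j\to\infty$, uniformly in $n$ and $x$.

Now consider $\kappa^{-n}u_{n+j}(t_c+\kappa^{-n}x)$ for $x\ge0$ and fixed $j\in\mathbb Z$. By Eq. (11) and the Arzelà–Ascoli theorem, these functions have subsequential limits $U_j$ as $n\to\infty$. The limits satisfy

$$U_j'=2U_{j-1}^2-U_j^2,\qquad U_j(0)=A\kappa^j,\qquad 0\le U_j\le C_X\kappa^j\quad(j\le0,\ x\le X).$$

The difference of two such solutions obeys $\|D_j\|\le C\kappa^j\|D_{j-1}\|$ on $[0,X]$ for $j\le0$. Iterating shows that it vanishes, so the limit is unique. Since $\kappa U_{j-1}(\kappa x)$ is also a solution, $U_j(x)=A\kappa^j\Phi(A\kappa^jx)$, where

$$\Phi'(x)=2\kappa^{-2}\Phi(x/\kappa)^2-\Phi(x)^2,\qquad\Phi(0)=1.\tag{14}$$

By Eq. (13), the limit $J_*=\lim_j2^{-j}U_j^2$ is positive and continuous on $(0,\infty)$, and $J(t_c+\tau)/J_*(\tau)\to1$. Moreover, $J_*(\kappa x)=2\kappa^{-2}J_*(x)$. So $\Gamma(\tau)=\int_0^\tau J_*$ has the required properties. ∎

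Near $t_c$, Eq. (3) gives $\bar p(t)-p_c=(V+o(1))(t-t_c)$ uniformly in $N$, with $V=\frac12\sum_jm_j(t_c)^2$. Inverting Lemma 5 proves part (c), with

$$\Pi(\log_\varrho g)=V\,g^{-1/\alpha}\,\Gamma^{-1}(g).$$

*Self-averaging in finite networks*.—We mark random quantities with a hat and put $h_j=2^j/N$. Each merger at level $j$ raises $\hat F_j$ by $2h_j$, so

$$\hat F_j(t)=\int_0^t2^j\hat m_j(\hat m_j-h_j)+M_j(t),\qquad\langle M_j(T)^2\rangle=2h_j\langle\hat F_j(T)\rangle,\tag{15}$$

where $M_j$ is a martingale. Let $\Delta_j=\hat F_j-F_j$, with $\Delta_{-1}=0$, and let $\|\cdot\|$ be the supremum on $[0,T]$.

The continuous function $\Delta_j-M_j$ is nonincreasing when $\hat m_j\le m_j$ and nondecreasing when $\hat m_j\ge m_j+h_j$. Since $\hat m_j-m_j=\Delta_{j-1}-\Delta_j$, its modulus cannot exceed $\|\Delta_{j-1}\|+\|M_j\|+h_j$. Errors are therefore passed on without amplification:

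$$\|\Delta_j\|\le\|\Delta_{j-1}\|+2\|M_j\|+h_j .$$

For $e_k=\langle\max_{j\le k}\|\Delta_j\|\rangle$, Doob's inequality gives

$$e_k\le\sum_{j\le k}\Big[4\sqrt{2h_j(F_j(T)+e_k)}+h_j\Big],\quad\text{hence}\quad e_k\le C\sum_{j\le k}\sqrt{h_jF_j(T)}+Ch_k .$$

Lemma 4 gives $F_j(t_c)\asymp\varrho^{-j}$. If $T\le t_c+X\kappa^{-k}$, Eq. (11) gives $F_j(T)\le C_X\varrho^{-j}$ for $j\le k$. Thus

$$e_k\le C_X\,\varrho^{-k}\big(\sqrt{\omega_k}+\omega_k\big),\qquad\omega_k=h_k\varrho^k=\frac{2^{k(1+2\alpha)/(1+\alpha)}}N.\tag{16}$$

To control the higher levels, keep one cluster of each size above $2^k$ that is present. The remaining clusters of these sizes have mass $Y_k=\sum_{j>k}(\hat m_j-h_j)^+$. Equation (15), the bound $\hat F_j\le\hat F_k$ and the Cauchy–Schwarz inequality give, for any interval $I\subset[0,T]$,

$$\Big\langle\frac1{|I|}\int_IY_k\Big\rangle\le3\sqrt{\frac{2^{-k}\langle\hat F_k(T)\rangle}{|I|}}.\tag{17}$$

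The link density $\hat p(t)$ equals $\frac12\int_0^t(\sum_j\hat m_j^2-N^{-1})$ plus a martingale of variance at most $t/N$. We have

$$\sum_{j\le k}|\hat m_j^2-m_j^2|\le4\max_{j\le k}\|\Delta_j\|,\qquad\sum_{j>k}\hat m_j^2\le\hat F_k^2,\qquad\sum_{j>k}m_j^2+Q_N(G)\le F_k^2 .$$

If $k\to\infty$ and $\omega_k\to0$, with $T$ as in Eq. (16), these bounds and $\kappa<\varrho$ give, in probability,

$$\|\hat p-\bar p\|=O(\varrho^{-k}+N^{-1/2})=o(\kappa^{-k}).\tag{18}$$

*Proof of (a).* Put $g=g_i$ and $\tau=G^{-1}(g)-t_c$, and choose $n\ge0$ with $\tau\asymp\kappa^{-n}$. Then $g\asymp\varrho^{-n}$, and the hypothesis says that $\omega_n\to0$. Take $T=t_c+2\tau$ and $k=n+K$, with $K$ fixed. For large $N$ we have $2^k<gN$.

Let $\hat t$ be the time of the $i$th step. If $\hat F_k(t)<g$, then $\hat t>t$. If $\hat F_k(t)-Y_k(t)\ge g$, then $\hat t\le t$, because distinct powers of two below $gN$ sum to less than $gN$.

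Fix $\epsilon\in(0,1/2)$. We use four estimates:

- By Lemma 5, $|G(t_c+(1\pm\epsilon)\tau)-g|\ge c_\epsilon g$.
- By Eq. (11), $0\le F_k-G\le C2^{-K/2}g$ on $[0,T]$.
- By Eq. (16), $e_k=o(g)$.
- By Eq. (17), the mean of $Y_k$ over $t-t_c\in[(1+\epsilon)\tau,(1+2\epsilon)\tau]$ is at most $C_\epsilon2^{-K/2}g$.

For large $K$, Markov's inequality now gives $(\hat t-t_c)/\tau\in[1-\epsilon,1+2\epsilon]$ with probability at least $1-C_\epsilon2^{-K/2}-o(1)$. Since $K$ and $\epsilon$ are arbitrary, $(\hat t-t_c)/\tau\to1$ in probability.

The derivative of $\bar p$ lies between positive constants on $[0,T]$, so it remains to show that $\|\hat p-\bar p\|=o(\tau)$. By passing to subsequences, we may assume that $g\to0$ or that $g$ is bounded below. The first case is Eq. (18).

In the second case, the squared relative sizes of the kept clusters sum to $Q_N(\hat F_k-Y_k)$. This differs from $\sum_{j>k}\hat m_j^2$ by at most $2Y_k$. By Eqs. (16) and (17), $Y_k\to0$ and $\hat F_k-Y_k\to G$ in mean on $[0,T]$, when first $N\to\infty$ and then $k\to\infty$.

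Take a subsequence on which $\xi_N=1/g_0$ converges to some $\xi$. We have $Q_N(x)=\xi_N^{-2}Q_1(\xi_Nx)$, and $Q_1$ is continuous at 0 and away from the dyadic rationals. Since $G$ is strictly increasing after $t_c$, $\xi G(t)$ is a continuity point for almost every $t$. Bounded convergence gives $\|\hat p-\bar p\|\to0$ in probability. ∎

*Proof of (b).* By (a), with probability tending to 1, $S_1(p_c)$ is below any sequence that is much larger than $N^{(1+\alpha)/(1+2\alpha)}$.

Conversely, let $k\to\infty$ with $\omega_k\to0$, and put $t=t_c-\delta\kappa^{-k}$. For small fixed $\delta$, Eq. (11) and $F_k(t_c)\asymp\varrho^{-k}$ give $F_k(t)\ge c\varrho^{-k}$. By Eqs. (16) and (18), with probability tending to 1 we have $\hat F_k(t)>0$ and $\hat p(t)<p_c$. Hence $S_1(p_c)>2^k$. Both bounds hold for all such sequences, which proves (b). ∎

*Beyond a single scaling ratio*.—Log-periodic amplitudes are known for the linear analogue of Eq. (14) [15] and for hierarchical lattices [16,17], where complex analysis is a standard tool. To prove (d), we show that a constant amplitude would force $\Phi$ to be a polynomial.

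Picard iteration shows that $\Phi$ is analytic near 0, as also noted in Ref. [12]. Continuing Eq. (14) as an ordinary differential equation shows that it is analytic along the positive axis. Put

$$z(s)=e^s\Phi(e^s),\qquad d=\log\kappa,\qquad\nu=\tfrac12(1+\alpha)>1,\qquad z_-(s)=z(s-d).$$

Then $e^{\nu d}=\sqrt2$, and Eq. (14) becomes

$$2z_-^2=z^2+z'-z=z^2(1+\varepsilon),\tag{19}$$

where $\varepsilon(s)=\Phi'(e^s)/\Phi(e^s)^2$. By Eq. (13), $0\le\varepsilon(s)\le Cse^{-s}$ for large real $s$. Consequently

$$z(s)=P(s)\,e^{\nu s}\big[1+O(se^{-s})\big]$$

for a positive function $P$ of period $d$, and $J_*(x)=A^{1+\alpha}x^{\alpha-1}P(\log Ax)^2$. Suppose that $\Pi$ is constant. Then $\Gamma$ is a pure power and $P$ is constant. We reach a contradiction in four steps.

*Step 1: an analytic solution at infinity.* Let $w=e^{-\nu s}/P$. The function $\tilde z=H(w)/w$ solves the first equality in Eq. (19) if

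$$H(\sqrt2\,w)^2=H(w)^2+(\nu-1)wH(w)-\nu w^2H'(w).$$

Taking the square root and replacing $w$ by $w/\sqrt2$ gives a fixed-point problem. Consider it on analytic functions in $|w|<\rho$ with $H(0)=1$ and $|H-1|\le1/2$. Its main part, $H\mapsto H(w/\sqrt2)$, contracts by $2^{-1/2}$ by the Schwarz lemma. The remainder has norm and Lipschitz constant $O(\rho)$ by Cauchy's estimate. So a solution exists for small $\rho$. Thus $\tilde z$ is analytic in a right half-plane, where

$$\tilde z=Pe^{\nu s}+H'(0)+O(e^{-\nu s}),\qquad H'(0)=\frac{\nu-1}{2(\sqrt2-1)}\ne0.\tag{20}$$

*Step 2: $z$ extends to a thin region.* For real $s$ and $\theta$, put $\zeta(s)=z(s+\mathrm i\theta)/z(s)-1$. Equation (19) gives

$$\zeta'/z=(1+\varepsilon)(2\zeta_-+\zeta_-^2-\zeta)-\zeta-\zeta^2 .$$

Let $I_n=[S+(n-1)d,\,S+nd]$ and $\varepsilon_n=\max_{I_n}\varepsilon$. Choose $S$ so large that $\sum_n\varepsilon_n\le1/4$. Let $Z_n$ be the maximum of $|\zeta|$ on $I_0\cup\dots\cup I_n$. Then $Z_0\le C|\theta|$ for small $\theta$, and on $I_{n+1}$

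$$|\zeta|'/z\le(1+\varepsilon_{n+1})(2Z_n+Z_n^2)-2|\zeta|+|\zeta|^2 .$$

If $0<Z_n\le1/16$, the right side is negative at $|\zeta|=Z_n(1+\varepsilon_{n+1}+4Z_n)$. So this value bounds $Z_{n+1}$. It follows that $Z_n\le2Z_0$ for $n\le c/|\theta|$.

Integrating along horizontal lines therefore continues $z$ analytically to

$$S\le\operatorname{Re}s\le S+nd,\qquad|\operatorname{Im}s|\le c/n,$$

with $|z(s)/z(\operatorname{Re}s)-1|\le1/16$ there.

*Step 3: $z=\tilde z$.* Put $D=z-\tilde z$ and $E=z^2-\tilde z^2$, so that $2E_-=E+D'-D$. Fix a large real $s_0$. For large $k$, consider the discs of radius $c/k$ around $s_0+jd$, for $0\le j\le k$. On the $j$th disc, Step 2 gives $|E|\le C2^j$ and $|D|\le C2^{-j/2}|E|$.

On the real diameter of the last disc, $|E|\le C2^kk\kappa^{-k}$. The two-constants theorem gives $|E|\le C2^ke^{-c'k}$ on the concentric disc of half the radius.

Now move to the left, reducing the radius by $c''2^{-j/4}/k$ in passing from $j$ to $j-1$. For small $c''$ the radius stays positive. By Cauchy's estimate, each move multiplies the supremum of $|E|$ by at most $\frac12(1+Ck2^{-j/4})$. Hence

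$$|E(s_0)|\le Ce^{-c'k}\prod_{j=1}^k\big(1+Ck2^{-j/4}\big)\le Ce^{C\log^2k-c'k}\to0 .$$

So $z=\tilde z$ for large real $s$.

*Step 4: $z$ has no singularities.* The function $z$ is now analytic in a left half-plane, in a right half-plane and along the real axis. Suppose the widest horizontal strip of analyticity is finite. Then a boundary line contains a rightmost singular point $s_*$.

Since $z$ is analytic at $s_*+d$, Eq. (19) shows that $z^2$ is analytic at $s_*$. So $z^2$ has a zero of odd order there, and $z$ has a Puiseux expansion with leading exponent $\gamma_0\in\{\frac12,\frac32,\dots\}$.

If the leading exponent $\gamma_n$ at $s_*-nd$ is nonzero and exceeds $-1$, then $z'$ dominates $z^2-z$ in Eq. (19). The leading exponent at the next point is therefore $\gamma_{n+1}=(\gamma_n-1)/2$. Thus

$$\gamma_n=-1+2^{-n}(\gamma_0+1),$$

which always exceeds $-1$ and is never an integer. Every point $s_*-nd$ is singular, contradicting analyticity in the left half-plane.

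So $z$ is entire. It is $2\pi\mathrm i$-periodic in the left half-plane, and hence everywhere. Therefore $x\Phi(x)$ is entire, and by Eq. (20) it is a polynomial equal to $Px^\nu+H'(0)+o(1)$ as $x\to+\infty$. This requires $\nu$ to be an integer and the constant term to be $H'(0)\ne0$. But $x\Phi(x)$ vanishes at 0. This contradiction proves (d). ∎

*Conclusion*.—We have derived the supercritical staircase of global homophilic percolation from its link rule. The staircase is self-averaging down to the critical window, its exponent is strictly larger than 1, and the same exponent fixes the size of the largest critical cluster.

The step positions combine two discrete scale invariances. The doubling of the largest cluster produces the mean ratio $2^{1/\alpha}$ measured in Ref. [7]. The doubling of the microscopic clusters modulates the supply of mass with the different ratio $\kappa=2^{1/(1+\alpha)}$. Microscopic discreteness thus remains visible above the threshold in the thermodynamic limit.

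Our explicit bounds on $\alpha$ are crude, and we have not estimated the size of the modulation, which may be very small. We have also not decided whether $\alpha$ is irrational. By Eq. (5), irrationality would rule out any limiting step ratio. The local homophilic rule of Ref. [4] couples clusters of different sizes and remains outside the present method.

---

[1] D. Stauffer and A. Aharony, *Introduction to Percolation Theory* (Taylor & Francis, 1994).

[2] D. Sornette, Phys. Rep. **297**, 239 (1998).

[3] W. Chen, M. Schröder, R. M. D'Souza, D. Sornette and J. Nagler, Phys. Rev. Lett. **112**, 155701 (2014).

[4] J. Nagler, T. Tiessen and H. W. Gutch, Phys. Rev. X **2**, 031009 (2012).

[5] O. Riordan and L. Warnke, Phys. Rev. E **86**, 011129 (2012).

[6] R. M. D'Souza, J. Gómez-Gardeñes, J. Nagler and A. Arenas, Adv. Phys. **68**, 123 (2019).

[7] M. Schröder, W. Chen and J. Nagler, New J. Phys. **18**, 013042 (2016); arXiv:1601.05996.

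[8] D. J. Aldous, Bernoulli **5**, 3 (1999).

[9] F. Leyvraz, J. Phys. A **16**, 2861 (1983).

[10] E. Buffet and J. V. Pulé, Nonlinearity **2**, 373 (1989).

[11] F. Leyvraz, Physica D **222**, 21 (2006).

[12] M. Bonacini, B. Niethammer and J. J. L. Velázquez, *Self-similar gelling solutions for the coagulation equation with diagonal kernel*, arXiv:1711.02966.

[13] B. Bollobás, Trans. Amer. Math. Soc. **286**, 257 (1984).

[14] A. N. Kolmogorov, I. G. Petrovsky and N. S. Piskunov, Bull. Univ. Moscow, Ser. A **1**, 1 (1937).

[15] T. Kato and J. B. McLeod, Bull. Amer. Math. Soc. **77**, 891 (1971).

[16] B. Derrida, C. Itzykson and J. M. Luck, Commun. Math. Phys. **94**, 115 (1984).

[17] O. Costin and G. Giacomin, *Oscillatory critical amplitudes in hierarchical models and the tail of the Harris random variable*, arXiv:1206.1468.
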